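# Characterization and synthesis of elastodynamic networks with arbitrary damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guevara Vasquez, Milton and Onofrei characterized the response functions of undamped spring–mass networks in two and three dimensions. Gondolo and Guevara Vasquez extended this to proportional damping. We characterize the responses of networks of springs, masses and dashpots with no restriction on the damping. We also characterize the responses of networks in which every dashpot has a parallel spring. Finally, we determine exactly which prescribed configurations of internal masses can produce a given response, and how many floppy modes are unavoidable. All constructions are exact, have no crossing bars, and fit in any connected open set from which the terminals are accessible.

## 1. Introduction

### 1.1 Setting

Let $d\in\{2,3\}$. A *network* has finitely many distinct nodes $y\in\mathbb R^d$, with masses $m_y\ge0$, and finitely many bars $e=\{y,y'\}$. A bar is a spring of stiffness $k_e\ge0$ in parallel with a dashpot of constant $c_e\ge0$, where $k_e+c_e>0$. Its *law* is $k_e+sc_e$. As in [1], the theory is linear and massless nodes are allowed.

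We identify symmetric matrices with quadratic forms and write $K[w]=w^TKw$. For a nodal displacement $w$, the elongation of $e$ is $\varepsilon_e(w)=(w_y-w_{y'})\cdot(y-y')/|y-y'|$. Put
$$K[w]=\sum_e k_e\varepsilon_e(w)^2,\qquad C[w]=\sum_e c_e\varepsilon_e(w)^2,\qquad M[w]=\sum_y m_y|w_y|^2 .$$

The nodes $x_1,\dots,x_n$ are *terminals*, the others are *internal*, and $p=nd$. For $\operatorname{Re}s>0$, the *response* $W(s)\in\mathbb C^{p\times p}$ maps terminal displacements $u$ to terminal forces $f$ through
$$(K+sC+s^2M)\,w=(f,0),\qquad w|_{\rm terminals}=u .$$
The frequency response of [1] is $W(i\omega)$.

A *floppy mode* is a displacement that vanishes at the terminals and elongates no bar. Let $\mathcal R$ be the space of infinitesimal rigid motions of $\mathbb R^d$. For $r\in\mathcal R$ put $\hat r=(r(x_1),\dots,r(x_n))\in\mathbb R^p$.

Fix a connected open set $\Omega\subset\mathbb R^d$. A point $x$ is *accessible* if there is an open ball $U_x\subset\Omega$ with $(x,y]\subset\Omega$ for all $y\in U_x$. For $x\in\Omega$ we take $U_x$ centered at $x$. **We assume throughout that the terminals are accessible.** For example, $\Omega$ may be any connected open neighborhood of the terminals, or the interior of their convex hull when this is nonempty.

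A network is *embedded in $\Omega$* if its internal nodes and open bars lie in $\Omega$, no open bar contains a node, and no two open bars meet. For $d=2$ such a network is planar.

### 1.2 Previous results

Camar-Eddine and Seppecher [2] characterized static responses. Milton and Seppecher [3] characterized damped responses at a single frequency. Guevara Vasquez, Milton and Onofrei [1] proved that the undamped responses are exactly the functions
$$W(s)=R_0+s^2M_0+\sum_{j\ge1}\frac{s^2}{s^2+\omega_j^2}R_j .\tag{1}$$
Here the sum is finite, the $\omega_j>0$ are distinct, all $R_j\succeq0$, $R_0\hat r=0$ for $r\in\mathcal R$, and $M_0=\operatorname{diag}(m^0_1I_d,\dots,m^0_nI_d)\succeq0$. Their network lies in an $\epsilon$-neighborhood of the convex hull of the terminals and has $2\sum_{j\ge1}\operatorname{rank}R_j$ internal masses. They remove floppy modes at the price of a small change in the response, and they leave damping open.

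The strongest all-frequency result with damping that I know is due to Gondolo and Guevara Vasquez [4]. It covers Rayleigh damping, $C=\alpha K+\beta M$. There the modes decouple, and all nonreal poles lie on one circle or line. They point out that this class does not contain all damped responses.

Synthesis of reciprocal electrical multiports *with ideal transformers* is classical [5–8], as is the count of the capacitors and inductors required (see [6, 10]). We use this theory. It does not by itself solve the mechanical problem. A network has no ideal levers, its bars must be insensitive to rigid motions, and each mass has the same inertia in all $d$ directions.

### 1.3 New results

A real rational matrix $Y$ is *positive real* if it is analytic and $Y+Y^*\succeq0$ on $\operatorname{Re}s>0$. Call $W$ *admissible* if:

- **(A1)** $W$ is real, rational and symmetric, and $W(s)/s$ is positive real;
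- **(A2)** $W(s)=s^2M_0+O(s)$ as $s\to\infty$, with $M_0$ as in (1);
- **(A3)** $W(s)[\hat r]=O(s^2)$ as $s\to0$, for every $r\in\mathcal R$.

**Theorem 1 (arbitrary damping).**

(a) The response of every network is admissible. Every admissible function is the response of a network embedded in $\Omega$.

(b) Suppose nodes may also feel drag from a fixed ambient medium, so that $C$ may contain terms $\gamma_y|w_y|^2$ with $\gamma_y\ge0$. Then (a) holds with (A3) replaced by $W(0)\hat r=0$ for all $r\in\mathcal R$.

The class in (b) contains all networks of [4]. Outside (b) there is no drag.

Call a network *Kelvin–Voigt* if $k_e>0$ for every bar.

**Theorem 2 (Kelvin–Voigt networks).** $W$ is the response of a Kelvin–Voigt network if and only if it is admissible and
$$0\preceq W(-s)\preceq W(s)\qquad\text{for all sufficiently small }s>0 .\tag{2}$$
The network can be embedded in $\Omega$ and built from two materials: every law is a multiple of $1$ or of $1+\tau s$, for a single $\tau>0$.

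For example, let $W=\varphi(s)ff^T$ be admissible, with $f\ne0$ and $\varphi(0)>0$. Then (2) says that the dissipation $\operatorname{Im}\varphi(i\omega)$ is identically zero or vanishes at $\omega=0$ to an order congruent to $1$ modulo $4$. This fails for $\varphi=1+s^2/(1+s)$.

For admissible $W$ put $V=W-s^2M_0$. We define two invariants. The first is a quadratic form on $\mathcal R$, the apparent internal inertia:
$$H[r]=\lim_{s\to0}s^{-2}V(s)[\hat r].$$
For the second, expand $V(s)/s=D+\sum_{j\ge0}Y_js^{-j-1}$ at infinity. Let $\nu$ be the number of negative eigenvalues of the block Hankel matrix $(Y_{i+j})_{0\le i,j<k}$ for large $k$.

**Theorem 3 (prescribed masses).** Let $W$ be admissible. Prescribe masses $m_1,\dots,m_N>0$ at distinct nonterminal points $y_1,\dots,y_N\in\Omega$, where $N\ge0$, and put $G[r]=\sum_jm_j|r(y_j)|^2$. A network with response $W$ and exactly these internal masses exists if and only if
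$$G\succeq H\qquad\text{and}\qquad \nu+\operatorname{rank}(G-H)\le dN .\tag{3}$$
It can then be embedded in $\Omega$.

Every such network has at least $\operatorname{rank}(G-H)$ independent floppy modes. If no nonzero rigid motion vanishes at all the $x_i$ and $y_j$, the embedded network can be chosen to have exactly that many.

If $W$ has the form (1), then $\nu=\sum_{j\ge1}\operatorname{rank}R_j$ and no dashpots are needed.

**Corollary 4.** Let $W$ be admissible, and consider its realizations embedded in $\Omega$.

(a) If $\nu\ge2$, the least number $N_{\min}$ of internal masses satisfies
$$\lceil\nu/d\rceil\le N_{\min}\le\lceil(\nu+2d-1)/d\rceil .$$
Each bound is attained by responses with arbitrarily large $\nu$.

(b) The infimum of the total internal mass is
$$\sup\Big\{\sum_kH[r_k]\ :\ r_k\in\mathcal R,\ \ \sum_k|r_k(y)|^2\le1\text{ for all }y\in\Omega\Big\},$$
where the families $(r_k)$ are finite. For $\Omega=\mathbb R^d$ this is the maximum of $H$ over unit translations.

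(c) Under the nondegeneracy hypothesis of Theorem 3, the prescribed masses realize $W$ without floppy modes if and only if $G=H$ and $\nu\le dN$.

These statements improve [1] even without damping. The number of internal masses falls from $2\nu$ to the optimal $\nu/d+O(1)$. Static responses are realized exactly with no floppy modes, provided there are two terminals ($d=2$) or three noncollinear terminals ($d=3$). We do not try to minimize the number of bars.

## 2. Algebraic models

We use two standard facts about a symmetric positive-real matrix [8]. Its poles on $i\mathbb R\cup\{\infty\}$ are simple, with real positive semidefinite residues. Removing its pole at infinity leaves it positive real. In particular, (A1) and (A2) imply that $V(s)/s$ is positive real and finite at infinity.

A *model* consists of a finite-dimensional real space $X$, a linear surjection $\pi:X\to\mathbb R^p$, and positive semidefinite forms $K,C,M$ on $X$. Put
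$$Q(s)=K+sC+s^2M,\qquad Z=\ker K\cap\ker C,\qquad F=Z\cap\ker\pi .$$

The subspace $F\cap\ker M$ plays no role in the equations, and we factor it out to define the response. For $\operatorname{Re}s>0$, the Hermitian part of $Q(s)/s$ is $\operatorname{Re}(1/s)K+C+\operatorname{Re}(s)M$. This is semidefinite, and definite on $\ker\pi$. Hence there are unique matrices $\Xi_s$ and $V(s)$ with
$$\pi\Xi_s=I,\qquad Q(s)\Xi_s=\pi^TV(s).$$

The *response* $V$ is a Schur complement of $Q$, so it is real, rational and symmetric. For any right inverse $\Xi$ of $\pi$,
$$V(s)=\Xi^TQ(s)\Xi_s .\tag{4}$$
Taking $\Xi=\overline{\Xi_s}$ shows that $V(s)/s$ is positive real. For real $s>0$,
$$V(s)[u]=\min_{\pi x=u}Q(s)[x].\tag{5}$$
Rational functions that agree for $s>0$ are equal, so we always compare responses through (5).

A network defines a model in which $\pi$ is restriction to the terminals and $M$ contains only the *internal* masses. The response of the network is then $W=V+s^2M_0$, where $M_0$ contains the terminal masses. Testing (5) with zero internal displacement gives $V(s)=O(s)$ at infinity.

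**Lemma 5.** Every model has the following properties.

(a) $V(0)[u]=\min_{\pi x=u}K[x]$.

(b) If $V(s)=O(s)$ at infinity, then $\pi(\ker M)=\mathbb R^p$.

(c) $\lim_{s\downarrow0}s^{-2}V(s)[u]=\min\{M[x]:x\in Z,\ \pi x=u\}$, where $\min\emptyset=\infty$.

(d) Write $M[x]=|cx|^2$ with $c$ surjective, and let $\Pi$ be the orthogonal projection onto $c(F)$. Replacing $M$ by $M'[x]=|(I-\Pi)cx|^2$ does not change the response. For $x\in Z$ and $u=\pi x$, the limit in (c) equals $M'[x]$.

*Proof.* Interchanging the infima over $s$ and $x$ in (5) gives (a). In the same way, $\lim_{s\to\infty}s^{-2}V(s)[u]=\min_{\pi x=u}M[x]$, which gives (b).

In (c), the limit exists by monotonicity, and "$\le$" is clear. Suppose the limit is finite. Write $K[x]=|ax|^2$, $C[x]=|bx|^2$, $M[x]=|cx|^2$, and let $x(s)$ minimize (5). As $s\downarrow0$, both $ax(s)$ and $bx(s)$ tend to $0$, and $|cx(s)|^2$ is at most the limit. The range of the linear map $(\pi,a,b,c)$ is closed. Passing to a subsequence therefore gives $x\in Z$ with $\pi x=u$ and $M[x]$ at most the limit.

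For (d), note that $\min_{v\in F}M[x+v]=M'[x]$, and that adding $v\in F$ does not change $\pi x$, $K[x]$ or $C[x]$. ∎

We quote one theorem from circuit theory.

**Reciprocal passive realization theorem** ([6, 7]; see also [8, 9]). *A symmetric positive-real matrix $Y$ that is finite at infinity has a real, controllable and observable realization*
$$Y(s)=D+B^T\Sigma(sI-A)^{-1}B,$$
*where $\Sigma$ is diagonal with entries $\pm1$, the matrices $D$ and $\Sigma A$ are symmetric, and*
$$T=\begin{pmatrix}D&B^T\Sigma\\-B&-A\end{pmatrix}\quad\text{satisfies}\quad T+T^T\succeq0 .$$

The next lemma is the classical count of reactive elements, in the form we need.

**Lemma 6.** Let $W$ satisfy (A1) and (A2). Then $V=W-s^2M_0$ has a model, and the least rank of $M$ among its models is $\nu$. If $W$ has the form (1), this least rank is $\sum_{j\ge1}\operatorname{rank}R_j$ and is attained with $C=0$.

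*Proof.* Apply the quoted theorem to $Y=V/s$. We have $Y_{i+j}=(A^iB)^T\Sigma A^jB$. By controllability, $\Sigma$ has exactly $\nu$ negative entries, say $\Sigma=\operatorname{diag}(-I_\nu,I_{\nu'})$.

The matrix $\operatorname{diag}(I_p,-\Sigma)\,T$ is symmetric. So, in blocks of sizes $p+\nu$ and $\nu'$,
$$T=\begin{pmatrix}P&L^T\\-L&S\end{pmatrix},\qquad P\succeq0,\quad S\succeq0 .$$
With state $(\xi,\phi)$, the realization reads $T(u,\xi,\phi)=(Yu,-s\xi,-s\phi)$. Eliminating $\phi$ and multiplying by $s$ gives
$$\big(sP+sL^T(sI+S)^{-1}L+s^2\operatorname{diag}(0,I_\nu)\big)(u,\xi)=(Vu,0).$$
Also $\min_\theta\big(|v-S^{1/2}\theta|^2+s|\theta|^2\big)=s\,v^T(sI+S)^{-1}v$. Hence the forms
$$K=|L(u,\xi)-S^{1/2}\theta|^2,\qquad C=P[(u,\xi)]+|\theta|^2,\qquad M=|\xi|^2$$
in the variables $(u,\xi,\theta)$ give a model of $V$ with $\operatorname{rank}M=\nu$.

Now take any model of $V$, and put $B_s=(sI-A)^{-1}B$. For distinct $s,t>0$, compute $(Y(s)-Y(t))/(s-t)$ from the realization and from (4). This gives
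$$-B_t^T\Sigma B_s=\Xi_t^TM\Xi_s-\frac1{st}\,\Xi_t^TK\Xi_s ,$$
which also holds for $s=t$ by continuity. Therefore, for finitely many $s_i>0$ and $u_i\in\mathbb R^p$,
$$-\Sigma\Big[\sum_iB_{s_i}u_i\Big]=M\Big[\sum_i\Xi_{s_i}u_i\Big]-K\Big[\sum_i\Xi_{s_i}u_i/s_i\Big].$$
By controllability, the $s_i$ can be chosen so that the ranges of the $B_{s_i}$ span the state space. As a form in $(u_i)$, the left side then has $\nu$ positive and $\nu'$ negative squares. Thus $\operatorname{rank}M\ge\nu$ and $\operatorname{rank}K\ge\nu'$.

For (1), write $R_j=J_j^TJ_j$ with $J_j$ of full row rank, and put $\mu=\sum_{j\ge1}\operatorname{rank}R_j$. A model of $V$ is
$$K=R_0[u]+\sum_{j\ge1}|J_ju-\omega_j\xi_j|^2,\qquad C=0,\qquad M=\sum_{j\ge1}|\xi_j|^2 .\tag{6}$$
Hence $\mu\ge\nu$ and $\operatorname{rank}R_0+\mu\ge\nu'$. The poles of $Y$ are simple, so its McMillan degree $\nu+\nu'$ is the sum of the ranks of its residues, namely $\operatorname{rank}R_0+2\mu$. Both inequalities are therefore equalities. ∎

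## 3. Geometry

A *framework* is a set of nodes and bars. Call it *regular* if its internal nodes lie in $\Omega$ and each closed bar either lies in $\Omega$ or joins an accessible point $x\notin\Omega$ to a point of $U_x$. Crossings are allowed at this stage.

Call a framework *rigid* if every displacement with zero elongations is the restriction of a rigid motion. We use two elementary facts. The complete framework on an affinely spanning set is rigid. Two rigid motions that agree at $d$ affinely independent points are equal.

**Lemma 7 (scaffold).** Every finite set of accessible points is contained in a rigid regular framework in which each bar has at least one new node as an end. The new nodes can be chosen successively from nonempty open sets.

*Proof.* Since $\Omega$ is connected, the balls $U_x$ belong to a finite family of open balls in $\Omega$ whose intersection graph is connected. Put $d+1$ affinely independent new nodes in each ball and in each nonempty intersection of two balls. Join any two new nodes that lie in a common ball. Join each given point $x$ to the new nodes in $U_x$.

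A displacement with zero elongations is a rigid motion on the new nodes of each ball. These motions agree for intersecting balls, so they are all equal. The bars at $x$ span $\mathbb R^d$, so $x$ follows the same motion. ∎

The next lemma extends the static theorem of [1, 2] to arbitrary $\Omega$. The gluing in Step 1 comes from those papers.

**Lemma 8 (static synthesis).** Let $\mathcal P$ be a finite set of accessible points. Let $\Phi\succeq0$ be a form on $(\mathbb R^d)^{\mathcal P}$ that vanishes on rigid motions. Then $\Phi$ is the response of a regular massless spring network with terminal set $\mathcal P$. Its internal nodes can avoid any given finite set.

*Proof.* A *load* is a finitely supported system of forces. It is *balanced* if it annihilates rigid motions. Let $b_e$ be the load representing the functional $\varepsilon_e$. A framework *transmits* those loads $\sum_et_eb_e$ that vanish at its internal nodes; the $t_e$ are the bar tensions.

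Call a load $f\ne0$ *linkable* if some regular framework with terminal set $\operatorname{supp}f$ transmits exactly the multiples of $f$. Until Step 5, an internal node may occupy the same position as another node, though bars must have positive length. In Steps 1–3 all loads are supported in $\Omega$.

*Step 1: gluing.* Suppose $f$ and $g$ are linkable, $f+g\neq0$, and $f(y)=-g(y)\ne0$ at some point $y$. Identify the common terminals of the two frameworks, and make internal those at which $f+g$ vanishes. A transmitted load has the form $\alpha f+\beta g$, and equilibrium at $y$ forces $\alpha=\beta$. So $f+g$ is linkable.

*Step 2: coupling two forces.* Let $y\ne z$ be points of $\Omega$, and let $a,b$ be nonzero vectors. We construct a linkable $h$ with $h(y)=a$ and $h(z)=b$ that is nonzero at some point outside any given finite set.

Take a polygonal path in $\Omega$ from $y$ to $z$ with at least one corner. Choose it so that its first segment is parallel to $a$, its last is parallel to $b$, and consecutive segments are not parallel. Give the segments nonzero tensions that produce the loads $a$ at $y$ and $b$ at $z$.

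At each corner the two tensions have a nonzero resultant. Attach there a short bar parallel to this resultant, ending at a fresh terminal. Make the corners internal. At each corner the three bar directions satisfy exactly one linear relation, and its coefficients are all nonzero. So the equilibrium tensions form a one-dimensional space, and they transmit the multiples of a load $h$ as required.

*Step 3: sums.* Let $f,g$ be linkable with $f+g\ne0$. Choose $z\in\operatorname{supp}g$ and $y\in\operatorname{supp}f\setminus\{z\}$. This is possible because a nonzero balanced load has at least two support points.

If $(f+g)(z)=0$, apply Step 1. Otherwise take $h$ from Step 2 with
$$h(y)=-f(y),\qquad h(z)=-(f+g)(z),$$
and with $h(z')\ne0$ at a point $z'$ outside both supports. Gluing successively at $y$, $z$ and $z'$ shows that $f+h$, then $f+h+g$, and then $(f+h+g)-h$ are linkable.

*Step 4: all balanced loads.* By Step 3, the linkable loads supported in $\Omega$, together with $0$, form a vector space. It contains $b_e$ for every closed segment $e\subset\Omega$. On a rigid framework the $b_e$ span all balanced loads, by duality. By Lemma 7, every nonzero balanced load supported in $\Omega$ is therefore linkable.

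Suppose now that $f$ is also supported at accessible points $x\notin\Omega$. For each such $x$, choose fresh points $z_1,\dots,z_d\in U_x$ with the $z_j-x$ linearly independent. Write $f(x)=\sum_jf_j$ with $f_j$ parallel to $z_j-x$. Moving each $f_j$ to $z_j$ gives a balanced load supported in $\Omega$. Take a framework for that load. Whenever $f_j\neq0$, join $z_j$ to $x$ and make $z_j$ internal. This shows that $f$ is linkable.

*Step 5: separating nodes.* Replace each internal node $y$ as follows. In a small ball around $y$, shorten each incident bar so that it ends at its own new node. Add $d+1$ affinely independent nodes in the ball, and join all pairs of these new nodes. The new nodes can be chosen distinct and outside any finite set.

This cluster is rigid, so it can equilibrate exactly the balanced loads. The forces of the shortened bars have zero torque about $y$. They are therefore balanced exactly when their sum is zero, which was the equilibrium condition at $y$. The transmitted loads are unchanged.

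*Step 6: conclusion.* A terminal displacement extends with zero elongations if and only if it annihilates all transmitted loads. With unit springs, a framework for $f$ thus has a semidefinite response with kernel $f^\perp$. This response is $\lambda ff^T$ with $\lambda>0$, and rescaling the springs gives $\lambda=1$.

Write $\Phi=\sum_if_if_i^T$. Each $f_i$ is balanced, because $\Phi$ vanishes on rigid motions. Superpose the corresponding networks, with disjoint sets of internal nodes avoiding $\mathcal P$. ∎

Call a node *marked* if it carries mass or drag. The truss and the crossing nodes in the next proof are from [3].

**Lemma 9 (embedding).** Every regular network can be replaced by a network embedded in $\Omega$, with the same response, masses and drags, such that:

1. each law is constant or a multiple of an original law;
2. the space of restrictions of floppy modes to the marked nodes is unchanged;
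3. every floppy mode that vanishes at the marked nodes is the restriction of a rigid motion.

*Proof.* First replace each bar $e=\{y,y'\}$ by $d$ new nodes in general position near its midpoint, joined to each other and to $y$ and $y'$. By regularity, the new open bars lie in $\Omega$. Two simplices with a common facet form a rigid framework. So, with unit springs, this truss has response $\lambda\varepsilon_e^2$ for some $\lambda>0$. Give its bars the law of $e$ divided by $\lambda$. This preserves the response and property 2.

Next apply Lemma 7 to all current nodes. Add the scaffold nodes, and consider the scaffold bars one at a time. Insert a bar as a spring exactly when it is elongated by some current floppy mode that vanishes at the marked nodes.

Adding a multiple of that mode to any displacement cancels the new elongation. It does not affect the terminals, the marked nodes or any other elongation. So each insertion preserves the response, by (5), and preserves property 2. At the end, a floppy mode that vanishes at the marked nodes elongates no scaffold bar. This gives property 3.

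Every bar now has an end among the nodes added in these two steps. Those nodes can be chosen successively in open sets, and for this choice we regard all scaffold bars as drawn. If $d=3$, choose each node off all lines and planes spanned by earlier nodes. The network is then embedded.

If $d=2$, choose each node off all lines through two points that are earlier nodes or earlier crossings. The only remaining defects are transversal crossings of exactly two bars. Put a node at each crossing. If a bar is cut into $k$ pieces, give each piece $k$ times the original law.

For $s>0$, the Cauchy–Schwarz inequality shows that the pieces contribute at least as much to (5) as the original bar. Equality holds exactly when their elongations are equal. This condition prescribes two independent components of the displacement at each crossing, so it can be met for all bars in exactly one way. Hence the response is unchanged, and floppy modes extend uniquely to the crossing nodes. ∎

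## 4. From models to networks

The main step is to identify the inertial variables of a model with combinations of displacements of point masses. The identification must preserve both kinetic energy and rigid motions.

**Proposition 10.** Let a model have response $V$, with $V(s)=O(s)$ at infinity, and put $\mu=\operatorname{rank}M$. Let $\ell:\mathcal R\to Z$ be linear, with $\pi\ell(r)=\hat r$. Prescribe masses as in Theorem 3. Assume that the form $G[r]-M[\ell(r)]$ is positive semidefinite of rank $k$, and that $\mu+k\le dN$.

Then $V$ is the response of a network embedded in $\Omega$ with exactly these masses. Moreover:

(a) If $C=0$, no dashpots are needed.

(b) If $\ker K\subset\ker C$, all laws can be taken to be multiples of $1$ or of $1+\tau s$, for one $\tau>0$.

(c) If $F=0$ and no nonzero rigid motion vanishes at all the $x_i$ and $y_j$, the space of floppy modes has dimension $k$.

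*Proof.* Write $M[x]=|cx|^2$ with $c$ onto $\mathbb R^\mu$. By Lemma 5(b), the map $(\pi,c)$ is onto. So $X$ has coordinates $(u,\xi,\theta)\in\mathbb R^p\times\mathbb R^\mu\times\mathbb R^\kappa$ in which $\pi x=u$ and $M=|\xi|^2$. Write
$$\ell(r)=(\hat r,\xi(r),\theta(r)),\qquad G[r]-|\xi(r)|^2=|\eta(r)|^2,$$
with $\eta:\mathcal R\to\mathbb R^k$ linear.

The two linear maps
$$r\mapsto\big(\sqrt{m_j}\,r(y_j)\big)_{j\le N},\qquad r\mapsto(\xi(r),\eta(r),0)$$
from $\mathcal R$ to $\mathbb R^{dN}$ have the same Gram form $G$. They therefore differ by an orthogonal transformation. This gives linear coordinates $(\xi,\eta,\zeta)$ on the displacements of the masses such that
$$\sum_jm_j|w_{y_j}|^2=|\xi|^2+|\eta|^2+|\zeta|^2,\tag{7}$$
and such that each rigid motion $r$ has coordinates $(\xi(r),\eta(r),0)$.

Choose an affinely spanning set $\mathcal A\subset\Omega$ of fresh massless nodes with $d|\mathcal A|\ge\dim\mathcal R+\kappa$. Restriction embeds $\mathcal R$ in $(\mathbb R^d)^{\mathcal A}$ with codimension at least $\kappa$. So $r\mapsto\theta(r)$ extends to a linear surjection $\theta:(\mathbb R^d)^{\mathcal A}\to\mathbb R^\kappa$.

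Let $\mathcal P$ consist of the terminals, the $y_j$ and $\mathcal A$. We have defined a surjection $w\mapsto(u,\xi,\eta,\zeta,\theta)$ on $(\mathbb R^d)^{\mathcal P}$. Put
$$\widetilde K[w]=K[(u,\xi,\theta)]+|\zeta|^2,\qquad \widetilde C[w]=C[(u,\xi,\theta)].$$
Both forms vanish on rigid motions, because $\ell(r)\in Z$.

Apply Lemma 8 to $\widetilde K$ and to $\widetilde C$, with disjoint sets of internal nodes. In the second network replace each spring by a dashpot with the same constant. Join the two networks along $\mathcal P$, attach the masses, and keep only $x_1,\dots,x_n$ as terminals.

Minimizing in (5) over the nodes outside $\mathcal P$ and using (7) leaves
$$Q(s)[(u,\xi,\theta)]+s^2|\eta|^2+(1+s^2)|\zeta|^2 .$$
For fixed $u$ the minimum of this expression is $V(s)[u]$. Lemma 9 now gives an embedded network, and (a) is clear.

For (b), choose $\tau$ with $C\preceq\tau K$. Apply Lemma 8 instead to $\widetilde K-\widetilde C/\tau$ and to $\widetilde C/\tau$, and multiply the laws in the second network by $1+\tau s$. The two contributions again add up to $\widetilde K+s\widetilde C$.

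For (c), a displacement of $\mathcal P$ extends to a floppy mode exactly when $u=0$, $\zeta=0$ and $(0,\xi,\theta)\in F$. If $F=0$, the restrictions of floppy modes to the masses are parametrized by $\eta\in\mathbb R^k$. Properties 2 and 3 of Lemma 9 give the claim. ∎

Suppose $W$ is admissible, and take any model of $V$. By (A3) and Lemma 5(c), the set $Z\cap\pi^{-1}(\hat r)$ is nonempty for each $r$. A minimizer $\ell(r)$ of $M$ on this set can be chosen linearly in $r$. It satisfies
$$M[\ell(r)]=H[r].\tag{8}$$

**Proof of Theorem 1(a).** Section 2 shows that every response satisfies (A1) and (A2). Testing (5) with a rigid motion of the whole network gives (A3).

Conversely, let $W$ be admissible. Take a model from Lemma 6 and $\ell$ as in (8). Choose affinely spanning points $y_1,\dots,y_N$ with $dN\ge\mu+\dim\mathcal R$. Then $G$ is definite, and $G\succeq H$ if the masses are large. Apply Proposition 10 and add the terminal masses $M_0$. ∎

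**Proof of Theorem 1(b).** A network with drag still defines a model, so (A1) and (A2) hold. Lemma 5(a) gives $W(0)\hat r=0$.

Conversely, take a model from Lemma 6. By Lemma 5(a), there is a linear map $\ell:\mathcal R\to\ker K$ with $\pi\ell(r)=\hat r$. Follow the proof of Proposition 10 with sufficiently many large masses. The only change is that $\widetilde C[w]=|bw|^2$ need not vanish on rigid motions.

Add a large affinely spanning set of fresh massless nodes, each with a large drag $\gamma$. The argument for (7) gives coordinates $(\chi,\psi)$ on their displacements such that the drag form is $|\chi|^2+|\psi|^2$, and such that $\chi=\sqrt2\,bw$ on rigid motions. The form $|\sqrt2\,bw-\chi|^2$ then vanishes on rigid motions. Realize it by dashpots in place of $\widetilde C$. Since
$$\min_{\chi,\psi}\big(|\sqrt2\,bw-\chi|^2+|\chi|^2+|\psi|^2\big)=|bw|^2,$$
the rest of the proof is unchanged. ∎

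**Proof of Theorem 3.** Suppose a network with the prescribed masses has response $W$. In its model, $F$ is the space of floppy modes, $cw=(\sqrt{m_j}\,w_{y_j})_j$, and every rigid motion lies in $Z$. Lemma 5(d) gives
$$G[r]-H[r]=|cr|^2-|(I-\Pi)cr|^2=|\Pi cr|^2 .$$
Hence $G\succeq H$ and $\operatorname{rank}(G-H)\le\dim c(F)\le\dim F$. Lemma 5(d) also provides a model of $V$ whose mass form has rank $dN-\dim c(F)$. By Lemma 6 this rank is at least $\nu$. This proves (3) and the lower bound on floppy modes.

Conversely, assume (3). Take a model with $\operatorname{rank}M=\nu$ from Lemma 6, with $C=0$ if $W$ has the form (1). Minimality and Lemma 5(d) force $c(F)=0$. We may therefore factor out $F$ and assume $F=0$. Apply Proposition 10 with $\ell$ as in (8), and add the terminal masses. ∎

**Proof of Corollary 4.** (a) The lower bound follows from (3). For the upper bound, let $N=\lceil(\nu+2d-1)/d\rceil$, so that $N\ge d$.

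If $H\ne0$, place $N$ masses in general position, so that $G$ is definite. Scale them until $G-H$ is semidefinite and singular. Then $\operatorname{rank}(G-H)\le d(d+1)/2-1\le2d-1$. If $H=0$, use $N$ collinear masses, for which $\operatorname{rank}G=2d-1$. In both cases (3) holds.

When $H=0$, one mass cannot satisfy (3), and two or more have $\operatorname{rank}G\ge2d-1$. So the upper bound is attained, for example by (1) when all $R_j$ annihilate rigid motions.

For the lower bound, tie each of $N$ masses to $d$ terminals by springs in independent directions. Choose the stiffnesses so that all $dN$ frequencies are distinct. Each mode exerts a nonzero terminal force, so $\nu=dN$, and $N_{\min}=N$ by Theorem 3.

(b) Adding many arbitrarily light masses secures the second condition in (3). So we must minimize $\sum_jm_j$ subject only to $G\succeq H$. Put $G_y[r]=|r(y)|^2$ and
$$\mathcal C=\operatorname{conv}\{G_y:y\in\Omega\text{ nonterminal}\}-\{\text{positive semidefinite forms}\}.$$
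This convex set contains $0$ in its interior, and the infimum is its gauge at $H$. By the bipolar theorem, the gauge is the support function of the polar set. The polar consists of the tensors $\sum_kr_k\otimes r_k$ with $\sum_k|r_k(y)|^2\le1$ on $\Omega$. This proves the formula. On $\mathbb R^d$ the constraint forces every $r_k$ to be a translation.

(c) This is immediate from Theorem 3. ∎

## 5. Kelvin–Voigt networks: proof of Theorem 2

**Necessity.** In a Kelvin–Voigt network, $C\preceq\tau K$ for some $\tau>0$. For $0<s<1/\tau$ we have $0\preceq Q(-s)\preceq Q(s)$, and the two forms have the same kernel. The Schur complement at $-s$ is therefore also given by the minimum in (5). This yields (2).

**Sufficiency.** It suffices to find a model of $V$ with $\ker K\subset\ker C$. We can then use Proposition 10(b) in the proof of Theorem 1(a). We follow Bayard's method [5], which attaches dampers to a lossless system. Condition (2) will ensure that every damper is braced by springs.

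*Step 1: factoring the dissipation.* Let $Y=V/s$. Define a real symmetric rational matrix $E(z)$ by
$$E(s^2)=\frac{Y(s)+Y(-s)}2=\frac{W(s)-W(-s)}{2s}.$$
The poles of $Y$ on the imaginary axis cancel in this expression, and $Y$ is finite at infinity. Hence $E$ is bounded on $(-\infty,0]$. It is semidefinite there, because $E(-\omega^2)=\operatorname{Re}Y(i\omega)$. By (2), $E(z)\succeq0$ on $(-\infty,\delta)$ for some $\delta>0$.

Diagonalize $E$ by congruence over the field $\mathbb R(z)$:
$$E=\sum_{i=1}^q\rho_i\,l_il_i^T ,$$
where the $\rho_i$ are nonzero and the $l_i\in\mathbb R(z)^p$ are linearly independent. After absorbing squares into $l_i$, we may assume that each $\rho_i$ is a squarefree polynomial.

By Sylvester's law of inertia, $\rho_i\ge0$ at all but finitely many points of $(-\infty,\delta)$. Its zeros are simple, so $\rho_i>0$ on $(-\infty,0]$. On the negative axis $0\preceq\rho_il_il_i^T\preceq E$, so $l_i$ has no pole in $(-\infty,0]$.

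Let $\beta_i$ be the least common denominator of the entries of $l_i$. The polynomial $(1-z)^2\beta_i^2\rho_i$ is nonconstant and positive on $(-\infty,0]$. At $z=s^2$ it therefore equals $h_i(s)h_i(-s)$, where $h_i$ is a nonconstant real polynomial with all zeros in $\operatorname{Re}s<0$. Put
$$n_i=(1-z)\beta_i\rho_il_i,\qquad v_i(s)=\frac{n_i(s^2)}{h_i(s)} .$$
Then $n_i$ is a polynomial vector, and
$$E(s^2)=\sum_iv_i(s)v_i(-s)^T .\tag{9}$$
Each $v_i$ is analytic on $\operatorname{Re}s\ge0$. It is finite at infinity, because $|v_i(i\omega)|^2\le\operatorname{tr}E(-\omega^2)$.

Write $h_i(s)=e_i(s^2)+s\,o_i(s^2)$ and put $\Gamma_i(s)=e_i(s^2)/o_i(s^2)$. All coefficients of $h_i$ have the same strict sign, so $\Gamma_i(0)>0$. Also $|h_i(-s)|<|h_i(s)|$ for $\operatorname{Re}s>0$. Hence
$$\frac{\Gamma_i(s)}s=\frac{h_i(s)+h_i(-s)}{h_i(s)-h_i(-s)}$$
is positive real.

*Step 2: a lossless extension.* Define a symmetric rational matrix $\Lambda(s)$, as a form in $(u,t)\in\mathbb R^p\times\mathbb R^q$, by
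$$\Lambda(s)[(u,t)]=V(s)[u]+\sum_i(\Gamma_i(s)+s)\big(v_i(s)^Tu+t_i\big)^2-s|t|^2 .\tag{10}$$

We claim that $\Lambda$ is even in $s$. Note that $\Gamma_i+s=h_i/o_i$. The $tt$ block is $\operatorname{diag}(\Gamma_i)$, and the $ut$ block has columns $n_i/o_i$. Both are even. The $uu$ block is $V+\sum_in_in_i^T/(o_ih_i)$. Its odd part is
$$sE(s^2)-s\sum_i\frac{n_i(s^2)n_i(s^2)^T}{h_i(s)h_i(-s)},$$
which vanishes by (9).

By (10), $\Lambda(s)/s$ is analytic on $\operatorname{Re}s>0$. Since it is odd, all its poles lie on $i\mathbb R\cup\{\infty\}$. These poles come from $Y$ and from the functions $\Gamma_i/s$, so they are simple.

At a pole of $\Gamma_i/s$, the vector $v_i$ is real. This is clear at infinity. At a finite pole we have $s\,o_i(s^2)=0$, so $h_i(s)=e_i(s^2)$ is real. It follows from (10) that all residues of $\Lambda(s)/s$ are real and positive semidefinite. Partial fractions now give
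$$\Lambda(s)=\Lambda_0+s^2\Lambda_\infty+\sum_{j\ge1}\frac{s^2}{s^2+\omega_j^2}\Lambda_j ,$$
with all coefficients positive semidefinite.

*Step 3: the model.* In the variables $(u,t,(\xi_j))$, let $\pi$ be the projection to $u$, and put
$$K=\Lambda_0[(u,t)]+\sum_{j\ge1}|\Lambda_j^{1/2}(u,t)-\omega_j\xi_j|^2,\qquad C=|t|^2,\qquad M=\Lambda_\infty[(u,t)]+\sum_{j\ge1}|\xi_j|^2 .$$
As in (6), minimizing over the $\xi_j$ leaves $\Lambda(s)[(u,t)]+s|t|^2$. Since $\Gamma_i(s)+s>0$ for $s>0$, formula (10) shows that minimizing over $t$ then leaves $V(s)[u]$. So this is a model of $V$.

Suppose $K$ vanishes at $(u,t,(\xi_j))$. Then
$$0=\Lambda_0[(u,t)]=W(0)[u]+\sum_i\Gamma_i(0)\big(v_i(0)^Tu+t_i\big)^2 .$$
Hence $W(0)[u]=0$ and $t_i=-v_i(0)^Tu$ for all $i$. By (2), the function $s\mapsto W(s)[u]$ is nonnegative on both sides of $0$, so its derivative at $0$ vanishes. By (9), this derivative is
$$E(0)[u]=\sum_i\big(v_i(0)^Tu\big)^2=|t|^2 .$$
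Thus $t=0$, and $\ker K\subset\ker C$. ∎
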